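\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\fftp}{falsification by fellow traveler property}
\newcommand{\area}{\operatorname{area}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem*{cpf}{Corollary to the Proof}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Fellow traveling and type F$_3$]
{A short proof that the falsification by fellow traveler property implies type F$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Elder's theorem that a group with the \fftp\ is of type F$_3$. The same argument recovers his exponential bound on the second order isoperimetric function.
\end{abstract}

\maketitle

\section{Introduction}

The \fftp, due to Neumann and Shapiro \cite{NS}, asks that every non-geodesic path in a Cayley graph can be shortened without being moved far. For suitable generating sets it holds in virtually abelian groups and geometrically finite hyperbolic groups \cite{NS}, in Garside groups \cite{Holt}, and in Dyer groups \cite{Howarth}, which include the Coxeter groups. It implies almost convexity in the sense of Cannon \cite{Cannon}, finite presentability, and a quadratic isoperimetric inequality; see \cite{Elder}.

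Type F$_n$ means that a group has a $K(G,1)$ with finitely many cells in dimensions up to $n$. Elder \cite{Elder}, adapting work of Gersten \cite{Gersten} on asynchronously automatic groups, proved that the \fftp\ implies type F$_3$ and an exponential second order isoperimetric inequality. We know of no other proof. Elder pushes an entire 2-sphere toward the identity by attaching a ``drum'' to each of its 2-cells. The sides of a drum come from almost convexity. Its base is assembled from three kinds of cells. The second kind repairs a tear left by the first, and bulges out of the target ball by an amount that the depth of the push must absorb.

We instead remove one highest vertex at a time from a 2-cycle. The only geometric step is a way of shortening a path that never bulges (Lemma~\ref{shorten}). Applying it twice to each edge near the vertex gives the replacement cells (Lemma~\ref{fill}), and these fit together by linearity. There are no drums or tears, and almost convexity is not used.

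Two ideas in Lemma~\ref{fill} come from \cite{Elder}: choosing fellow traveling geodesics to nearby vertices, and shortening a path whose ends lie deep inside a ball. The omission of high rungs in Lemma~\ref{shorten} is a variant of the proof of almost convexity given there. Removing a highest vertex is the usual step of combinatorial Morse theory \cite{BB}; see \cite{HZ} for word length as a Morse function on Vietoris--Rips complexes. The proof below uses no outside result beyond basic algebraic topology. Like Elder's, it does not decide whether these groups are of type F$_4$.

\section{Fellow traveling and shortening}

Let $G$ be a group with finite generating set $X$. A \emph{path} is an edge path in the Cayley graph, with edges traversed in either direction. We write $\ell(w)$ for the length of a path $w$ and $w(t)$ for its vertex at integer time $t\geq0$, where $w(t)$ is the terminal vertex once $t\geq\ell(w)$. Two paths \emph{$k$-fellow travel} if $d(w(t),w'(t))\leq k$ for all $t$.

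\begin{defn}
The pair $(G,X)$ has the \emph{\fftp} if there is an integer $k\geq1$ such that every non-geodesic path $k$-fellow travels a shorter path with the same endpoints.
\end{defn}

Shortening a path $j$ times in this way produces a path that $jk$-fellow travels the original.

\begin{rem}
The asynchronous form of the property implies the form above; for completeness we recall the argument of \cite{Elder}. Write a non-geodesic path as $w=w_1w_2$, with $w_1$ its shortest non-geodesic prefix. At most two asynchronous shortenings turn $w_1$ into a geodesic $\gamma$ that passes within $2k$ of each vertex of $w_1$. If $t<\ell(w_1)$ and $w(t)$ is within $2k$ of the point at distance $t'$ along $\gamma$, then $|t-t'|\leq2k$, by comparing distances from $w(0)$. From time $\ell(w_1)$ onward, $\gamma w_2$ runs at most two steps ahead of $w$. So $\gamma w_2$ is shorter than $w$ and $4k$-fellow travels it.
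\end{rem}

From now on $(G,X)$ has the property with constant $k$, and
\[
L=12k+6 .
\]
Let $K$ be the Cayley graph with a 2-cell attached along each closed path of length between $1$ and $L$. Then $G$ acts freely on $K$ with finite quotient. We use cellular chains with integer coefficients, and regard paths as 1-chains. The \emph{area} of a 2-chain is the sum of the absolute values of its coefficients. Its \emph{cells} are those with nonzero coefficient, and its \emph{vertices} are the vertices on their attaching paths.

The \emph{height} of a vertex $x$ is $|x|=d(1,x)$, and $B(n)$ is the set of vertices of height at most $n$. The \emph{weight} of a path $w$ from $p$ to $q$ is $|p|+\ell(w)+|q|$. Since
\begin{equation}\label{height}
|w(t)|\leq |p|+t \quad\text{and}\quad |w(t)|\leq |q|+\ell(w)-t \qquad (0\leq t\leq\ell(w)),
\end{equation}
a path of weight less than $2n$ has all its vertices in $B(n-1)$.

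\begin{lem}\label{shorten}
Let $w$ be a path of weight at most $2n+1$. Then $w$ is homotopic in $K$, relative to its endpoints, to a geodesic $\gamma$. Moreover $w-\gamma$ bounds a 2-chain of area at most $\ell(w)^2$, each of whose vertices lies on $w$, on $\gamma$, or in $B(n-1)$.
\end{lem}

\begin{proof}
We induct on $\ell=\ell(w)$, and may assume that $w$ is not geodesic. Shorten $w$ twice, or only once if that already gives a geodesic. The resulting path $w'$ $2k$-fellow travels $w$. Either it is geodesic, or it has weight at most $2n-1$ and so lies in $B(n-1)$.

Let $p=w(0)$. For $0\leq t\leq \ell$ join $w(t)$ to $w'(t)$ by a geodesic \emph{rung}, of length at most $2k$. The rungs at $t=0$ and $t=\ell$ are single vertices. Among the others, discard those with
\[
n-2k\ \leq\ |p|+t\ \leq\ n+2k+1 .
\]
For each remaining $t$ with $0<t<\ell$, one of the inequalities \eqref{height} gives $|w(t)|<n-2k$, so the rung lies in $B(n-1)$.

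At most $4k+2$ rungs were discarded. Hence two successive remaining rungs, together with the segments of $w$ and $w'$ between them, form a closed path of length at most $2(4k+3)+4k=L$, which bounds a cell. These cells, at most $\ell$ in number, give a homotopy from $w$ to $w'$, and their sum has boundary $w-w'$. Their vertices lie on $w$, on $w'$, or in $B(n-1)$. If $w'$ is geodesic we are done. Otherwise apply the inductive hypothesis to $w'$, and note that $\ell+(\ell-1)^2\leq\ell^2$.
\end{proof}

Applying the lemma to a closed path, with $n$ large, shows that $K$ is simply connected. Thus $K/G$ is a finite 2-complex with fundamental group $G$ and universal cover $K$.

\section{The main theorem}

The next lemma fills the 1-cycles near a vertex of height $n$ without introducing any new vertex of height $n$ or more.

\begin{lem}\label{fill}
There is a constant $A$, depending only on $k$, with the following property. Let $v$ be a vertex of height $n$, and let $Y$ be the subgraph spanned by the vertices of $B(n)$ within distance $L$ of $v$. Then there is a homomorphism $F\colon C_1(Y)\to C_2(K)$ such that
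\begin{enumerate}
\item[(a)] $\partial F(c)=c$ for every 1-cycle $c$ in $Y$;
\item[(b)] for each edge $e$ of $Y$, the chain $F(e)$ has area at most $A$, and each of its vertices is an endpoint of $e$ or lies in $B(n-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D=2kL$, $M=2D+1$ and $s=\max(n-M,0)$. Fix a geodesic $u$ from $1$ to $v$, and let $p=u(s)$.

Let $x$ be a vertex of $Y$. Following $u$ by a geodesic from $v$ to $x$ gives a path of length at most $n+L\leq|x|+2L$. At most $2L$ shortenings turn it into a geodesic $u_x$ from $1$ to $x$. The vertex $p_x=u_x(s)$ therefore lies within $D$ of $p$, and it has height $s$ because $s\leq|x|$. Let $\alpha_x$ be a geodesic from $p$ to $p_x$, and let $\tau_x$ be the part of $u_x$ from $p_x$ to $x$. Thus $\ell(\alpha_x)\leq D$ and $\ell(\tau_x)\leq M$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[dotted] (-3.4,2.8)--(3.4,2.8) node[right]{height $n$};
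\draw[dotted] (-3.4,0)--(3.4,0) node[right]{height $s$};
\draw[thick] (-2,0)--node[left]{$\tau_x$}(-0.5,2.8)
  --node[above]{$e$}(0.5,2.8)--node[right]{$\tau_y$}(2,0);
\draw[thick] (-2,0)--node[below]{$\alpha_x$}(0,0)--node[below]{$\alpha_y$}(2,0);
\draw (-2,0) to[bend left=35] node[above]{$\gamma$} (2,0);
\fill (-2,0) circle (1.6pt) node[below left]{$p_x$};
\fill (2,0) circle (1.6pt) node[below right]{$p_y$};
\fill (0,0) circle (1.6pt) node[below]{$p$};
\fill (-0.5,2.8) circle (1.6pt) node[above left]{$x$};
\fill (0.5,2.8) circle (1.6pt) node[above right]{$y$};
\end{tikzpicture}
\caption{The two parts of $F(e)$}
\label{fig}
\end{figure}

Now let $e$ be an edge of $Y$, oriented from $x$ to $y$ (Figure~\ref{fig}). The path $w=\tau_x\,e\,\tau_y^{-1}$ has length at most $2M+1$ and weight $|x|+|y|+1\leq2n+1$. Its vertices other than $x$ and $y$ lie in $B(n-1)$. Lemma~\ref{shorten} gives a geodesic $\gamma$ from $p_x$ to $p_y$ and a 2-chain $f_1$ with $\partial f_1=w-\gamma$.

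The triangle $\alpha_x\,\gamma\,\alpha_y^{-1}$ is a closed path at $p$ of length at most $4D$. If $s=0$ it is the constant path at $w(0)=1$, and we put $f_2=0$. If $s>0$ its weight is at most $2(n-M)+4D<2n$, so it lies in $B(n-1)$. By Lemma~\ref{shorten} it then bounds a 2-chain $f_2$ with all vertices in $B(n-1)$.

Define $F(e)=f_1+f_2$. Then (b) holds with $A=(2M+1)^2+(4D)^2$. Also
\[
\partial F(e)=e+(\alpha_x+\tau_x)-(\alpha_y+\tau_y).
\]
The terms in parentheses depend only on the endpoints of $e$, so they cancel when summed over a 1-cycle. This proves (a).
\end{proof}

\begin{thm}[Elder]\label{main}
Every group that has the \fftp\ for some finite generating set is of type F$_3$.
\end{thm}

\begin{proof}
Put $C=LA+1$, and call a 2-cycle of $K$ \emph{small} if its area is at most $C$. We first show that every 2-cycle is a sum of small ones.

\medskip\noindent\textbf{Removing a highest vertex.}
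Let $z=\sum z_\sigma\sigma$ be a nonzero 2-cycle, and let $v$ be a vertex of $z$ of greatest height $n$. Take $Y$ and $F$ from Lemma~\ref{fill}. Let $z_v$ be the part of $z$ consisting of the cells that contain $v$. The attaching paths of these cells lie in $Y$, so we may define
\[
z'=z-z_v+F(\partial z_v).
\]
By (a), the difference
\[
z-z'=\sum_{\sigma\ni v}z_\sigma\bigl(\sigma-F(\partial\sigma)\bigr)
\]
is a sum of $\area(z_v)$ cycles $\pm(\sigma-F(\partial\sigma))$, and by (b) these are small. In particular $z'$ is a cycle.

Since $\partial z_v=-\partial(z-z_v)$, no edge of $\partial z_v$ meets $v$. So by (b), every vertex of $z'$ either lies in $B(n-1)$ or is a vertex of $z$ other than $v$. Repeating the step removes all vertices of height $n$, then all those of height $n-1$, and so on, until the cycle is zero. Hence $z$ is a sum of small cycles.

\medskip\noindent\textbf{Attaching the 3-cells.}
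Split a 2-cycle into connected components, two cells being adjacent when they share a vertex. Each component is a cycle, and a component of area $N$ has a translate with all vertices in $B(LN)$. So every small cycle is a sum of at most $C$ translates of members of the finite set $\mathcal S$ of small cycles with all vertices in $B(LC)$. Therefore $\mathcal S$ generates $H_2(K)$ as a $\mathbb ZG$-module.

As $K$ is simply connected, the Hurewicz theorem gives $\pi_2(K/G)\cong\pi_2(K)\cong H_2(K)$ as $\mathbb ZG$-modules. Attaching one 3-cell to $K/G$ for each member of $\mathcal S$ thus kills $\pi_2$. Killing the higher homotopy groups with cells of dimension at least $4$ gives a $K(G,1)$ with finite 3-skeleton.
\end{proof}

The \emph{volume} of a 2-sphere in $K$ is the least number of 3-cells needed to contract it, that is, the least number of translates of members of $\mathcal S$ whose sum is its class in $\pi_2(K)\cong H_2(K)$. The \emph{second order isoperimetric function} \cite{ABBPW} assigns to $N$ the largest volume of a sphere made of at most $N$ 2-cells.

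\begin{cpf}
The second order isoperimetric function of a group with the \fftp\ is at most exponential.
\end{cpf}

\begin{proof}
We count the small cycles used above. If the greatest height of a vertex of a cell $\sigma$ is $h$, and $j$ of its vertices have that height, let its \emph{rank} be $r(\sigma)=Lh+j$. Note that $1\leq j\leq L$. For a 2-chain $z$ put $\Phi(z)=\sum|z_\sigma|\,C^{r(\sigma)}$.

Consider one step $z\mapsto z'$. For a cell $\sigma$ of $z_v$, let $b_\sigma$ be $\partial\sigma$ with the edges meeting $v$ deleted. Those edges cancel in $\partial z_v$, so $z'$ is obtained from $z$ by replacing each such $\sigma$ with $F(b_\sigma)$. This chain has area at most $C-1$. Its vertices lie in $B(n)$, and those of height $n$ are vertices of $\sigma$ other than $v$. So its cells have smaller rank than $\sigma$, and
\[
\Phi(F(b_\sigma))\leq(C-1)\,C^{r(\sigma)-1}\leq C^{r(\sigma)}-1 .
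\]
Hence $\Phi(z')\leq\Phi(z)-\area(z_v)$. The step uses $\area(z_v)$ small cycles, so $z$ is a sum of at most $\Phi(z)$ small cycles in all.

A sphere made of at most $N$ cells determines a cycle of area at most $N$. Treat its components separately, translating each into $B(LN)$, where every cell has rank at most $L(LN+1)$. Then at most $NC^{L(LN+1)}$ small cycles are used, and each requires at most $C$ 3-cells. The volume of the sphere is therefore at most $NC^{L^2N+L+1}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABBPW}
J.~M. Alonso, W.~A. Bogley, R.~M. Burton, S.~J. Pride and X.~Wang,
\emph{Second order Dehn functions of groups},
Quart. J. Math. Oxford Ser. (2) \textbf{49} (1998), 1--30.

\bibitem{BB}
M.~Bestvina and N.~Brady,
\emph{Morse theory and finiteness properties of groups},
Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{Cannon}
J.~W. Cannon,
\emph{Almost convex groups},
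Geom. Dedicata \textbf{22} (1987), 197--210.

\bibitem{Elder}
M.~J. Elder,
\emph{Finiteness and the falsification by fellow traveler property},
Geom. Dedicata \textbf{95} (2002), 103--113; arXiv:math/0611873.

\bibitem{Gersten}
S.~M. Gersten,
\emph{Finiteness properties of asynchronously automatic groups},
in Geometric Group Theory (Columbus, OH, 1992), de Gruyter, Berlin, 1995, 121--133.

\bibitem{Holt}
D.~F. Holt,
\emph{Garside groups have the falsification by fellow-traveller property},
Groups Geom. Dyn. \textbf{4} (2010), 777--784.

\bibitem{Howarth}
M.~Howarth,
\emph{Dyer groups have the falsification by fellow-traveller property},
arXiv:2602.18220 (2026).

\bibitem{HZ}
S.~Hulbert and M.~C.~B. Zaremsky,
\emph{Word length, Morse theory, and Vietoris--Rips complexes},
arXiv:2608.25614 (2026).

\bibitem{NS}
W.~D. Neumann and M.~Shapiro,
\emph{Automatic structures, rational growth, and geometrically finite hyperbolic groups},
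Invent. Math. \textbf{120} (1995), 259--287.

\end{thebibliography}

\end{document}
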